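\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{\bf On the period of the continued fraction expansion
of $\sqrt d$ for almost all $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for all but $O(X^{0.99})$ of the integers $d\le X$, the length
of the period of the continued fraction of $\sqrt d$ lies between two absolute
constant multiples of the regulator of $\Z[\sqrt d]$. We deduce that this
length is $\gg(\log d)^{3/2}(\log\log d)^{-1/2}$ for almost all integers $d$,
and for almost all primes.
\end{abstract}

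\section{Introduction}

Let $d$ be a positive integer which is not a square, and let $r(d)$ be the
length of the shortest period of the continued fraction of $\sqrt d$. One has
$r(d)\ll\sqrt d\log d$ (see~\cite{Hua}, and~\cite{BGM,Kor} for upper bounds on
average), and one expects that $r(d)=d^{1/2+o(1)}$ for almost all $d$
(see~\cite{Len,Wil}). Here ``almost all'' refers to natural density.

Lower bounds are mostly known along special families. Schinzel~\cite{Sch}
studied the values of polynomials, Yamamoto~\cite{Yam} constructed thin
families with large fundamental units, and Bugeaud and Luca~\cite{BL} proved
that $r(f(n))$ tends to infinity for a large class of power sums $f(n)$. For
typical $d$, the best lower bounds known to us have the order $\log d$. For
instance, Golubeva~\cite{Gol2} proved in 1988 that $r(p)\gg\log p$ for almost
all primes $p\equiv3\pmod4$.

The argument of~\cite{BL} has two parts: the fundamental unit is large, and
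the partial quotients are too small to build it up in few steps. For typical
$d$, the first part has received much attention. Hooley~\cite{Hoo}, Fouvry and
Jouve~\cite{FJ}, and Reuss~\cite{Reu} showed that the least solution of the
Pell equation exceeds $d^{\theta}$ for almost all $d$ when $\theta<3/2$,
$\theta<7/4$ and $\theta<3$, respectively. Recently, Diao~\cite{Diao} proved
that its logarithm is $\gg(\log d)^{3/2}(\log\log d)^{-1/2}$ for almost
all~$d$.

The second part has been missing. A partial quotient can be as large as
$\sqrt d$, so the passage from the unit to the period costs a factor $\log d$,
and Diao's theorem yields only $r(d)\gg(\log d/\log\log d)^{1/2}$. The uniform
distribution of $\sqrt d$ modulo $1$ gives information on the first
$O(\log d)$ partial quotients, but not on the later ones. Results which do
concern whole periods involve the class number. Golubeva~\cite{Gol1} found the
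order of magnitude of the sum of the lengths of all the periods of a given
discriminant, and she showed in~\cite{Gol3} that a period with large partial
quotients forces a large class number. Duke's equidistribution
theorem~\cite{Duke} also concerns all the classes together. Since no power
saving is known for the class number of a typical discriminant, these results
do not determine the order of magnitude of a single period.

Our purpose is to supply the second part. We prove that, outside a thin set of
discriminants, only a constant factor is lost in passing from the unit to the
period, and that this holds in every class.

\section{Results}

The \emph{discriminant} of a real quadratic irrational $\alpha$ is that of its
primitive minimal polynomial over $\Z$. We write $\ell(\alpha)$ for the length
of the shortest period of its continued fraction. We write $\varepsilon_D>1$
for the fundamental unit of the quadratic order of discriminant $D$, and
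$R(D)=\log\varepsilon_D$ for the regulator. Thus $\sqrt d$ has discriminant
$4d$, we have $r(d)=\ell(\sqrt d)$, and $\varepsilon_{4d}=v+w\sqrt d$, where
$(v,w)$ is the least positive solution of $v^2-dw^2=\pm1$. The letter $d$
always denotes a positive non-square integer.

\begin{thm}
\label{thm:compare}
For all positive non-square discriminants $D\le X$, with $O(X^{0.99})$
exceptions, every quadratic irrational $\alpha$ of discriminant $D$ satisfies
\begin{equation}
\label{eq:compare}
\frac{R(D)}{22}<\ell(\alpha)<2.08\,R(D).
\end{equation}
Moreover, for every $\delta>0$ there exists $\kappa>0$ such that the number of
exceptions is $O_\delta(X^{3/4+\delta})$ when $1/22$ is replaced by $\kappa$.
\end{thm}

The upper bound in~\eqref{eq:compare} is classical and holds without
exception. The lower bound does have exceptions: since $r(n^2+1)=1$, there are
$\gg X^{1/2}$ of them, whatever the value of $\kappa$.

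The ratio $R(D)/\ell(\alpha)$ is the L\'evy constant of $\alpha$.
Theorem~\ref{thm:compare} therefore says that, for almost all discriminants,
all the L\'evy constants are less than $22$. If $h(D)$ is the class number in
the wide sense and $\chi_D$ is the Kronecker symbol, then Dirichlet's formula
$2h(D)R(D)=\sqrt D\,L(1,\chi_D)$ turns~\eqref{eq:compare} into
$$
\frac{\sqrt D\,L(1,\chi_D)}{44}<h(D)\,\ell(\alpha)<1.04\,\sqrt D\,L(1,\chi_D).
$$
Our second theorem shows that short periods are rare.

\begin{thm}
\label{thm:count}
Let $3/4<\theta\le1$. There exists $c=c(\theta)>0$ such that, uniformly for
$X\ge3$ and $A\ge1$,
$$
\#\{d\in[X,X+X^\theta]:\ r(d)\le A\log X\}\ll_\theta
A^3X^{\theta-c/A^2}\log X.
$$
\end{thm}

\begin{cor}
\label{cor:main}
For every $B>0$ there exists $C=C(B)>0$ such that
\begin{equation}
\label{eq:main}
r(d)>C\,\frac{(\log d)^{3/2}}{(\log\log d)^{1/2}}
\end{equation}
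for all $3\le d\le X$, with $O_B(X(\log X)^{-B})$ exceptions. In particular,
with $C=C(2)$, inequality~\eqref{eq:main} holds for almost all integers, for
almost all squarefree integers, and for almost all primes.
\end{cor}

The idea behind Theorem~\ref{thm:compare} is to forget where a given block of
partial quotients sits in the period, and to count all the reduced quadratic
irrationals of discriminant at most $X$ that lie in the middle of a block of
large partial quotients. There are about $X^{3/2}$ reduced numbers in all. We
show that at most about $X^{3s/2}$ of them can be confined, together with
their conjugates, to sets of dimension $s$. Large partial quotients correspond
to $s=1/2$, and the resulting count $X^{3/4}$ is smaller than the number of
discriminants. The value $1/2$ goes back to Good~\cite{Good}; it appears as
the entropy of the cusp in the work of Einsiedler, Lindenstrauss, Michel and
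Venkatesh~\cite{ELMV}.

For Theorem~\ref{thm:count} we also need the regulator to be large. When
$\theta=1$, one could quote~\cite{Diao}. We prove instead a version of Diao's
bound for short intervals (Lemma~\ref{lem:units}), so that the paper is
self-contained.

\section{Preparations}

We first recall some classical facts about continued fractions (see, for
example,~\cite{HK}). For an irrational $x=[0,a_1,a_2,\dots]$, the denominator
$q_n(x)$ of the $n$th convergent $p_n(x)/q_n(x)$ is the continuant
$K(a_1,\dots,a_n)$, and $q_0(x)=1$. We have
\begin{equation}
\label{eq:cont}
K(a_1,\dots,a_n)=K(a_n,\dots,a_1)\ge a_1\cdots a_n,\qquad
\left|x-\frac{p_n}{q_n}\right|<\frac1{q_nq_{n+1}}.
\end{equation}

A real quadratic irrational $\alpha$ with conjugate $\alpha'$ is
\emph{reduced} if both numbers
$$
x(\alpha)=1/\alpha\qquad\text{and}\qquad y(\alpha)=-\alpha'
$$
belong to $(0,1)$. Extend the period of any quadratic irrational of
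discriminant $D$ to a periodic sequence $(a_i)_{i\in\Z}$. The numbers
$\alpha_i=[a_i,a_{i+1},\dots]$ are reduced and have discriminant $D$. We call
$(\alpha_i)_{i\in\Z}$ a \emph{cycle} of discriminant $D$. By a theorem of
Galois,
\begin{equation}
\label{eq:galois}
x(\alpha_i)=[0,a_i,a_{i+1},\dots],\qquad y(\alpha_i)=[0,a_{i-1},a_{i-2},\dots].
\end{equation}
The identity
$\alpha_1\cdots\alpha_n=K(a_1,\dots,a_n)+K(a_1,\dots,a_{n-1})/\alpha_{n+1}$
gives
\begin{equation}
\label{eq:prod}
K(a_1,\dots,a_n)<\alpha_1\cdots\alpha_n<2K(a_1,\dots,a_n).
\end{equation}
Finally, if $\ell$ is the length of the shortest period, then
\begin{equation}
\label{eq:unit}
\alpha_1\cdots\alpha_\ell=\varepsilon_D.
\end{equation}

For $E\subset[0,1]$, we let $N(E,\rho)$ be the least number of closed
intervals of length $\rho$ needed to cover $E$.

We shall use Minkowski's theorem in the following form, due to Blichfeldt and
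van der Corput.

\begin{lem}
\label{lem:mink}
A compact convex set $\cB\subset\R^k$ which is symmetric about the origin
contains at least $2^{-k}\operatorname{vol}(\cB)$ points of $\Z^k$.
\end{lem}

Indeed, by averaging, some translate of $\frac12\cB$ contains that many
integer points, and their differences with one of them lie in $\cB$.

For a complex polynomial $g$, let $\|g\|$ be the largest absolute value of its
coefficients. If $g(J)=a\prod_i(J-\theta_i)$, let
$M(g)=|a|\prod_i\max\{1,|\theta_i|\}$ be its Mahler measure. Gelfond's
inequality and Jensen's formula (see~\cite[Section~1.6]{BG}) give, for nonzero
polynomials $g$ and $h$,
\begin{equation}
\label{eq:gelfond}
\|g\|\,\|h\|\le e^{\deg(gh)}\|gh\|,\qquad M(g)\le\max_{|J|=1}|g(J)|.
\end{equation}

\section{Proofs}

Implied constants are absolute unless a dependence is indicated. For $H\ge2$,
let $\cR(H)$ be the set of reduced quadratic irrationals of discriminant at
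most $H^2$. Let $\alpha\in\cR(H)$ have discriminant $D$, let $a\ge1$ be the
leading coefficient of its minimal polynomial, and put $x=x(\alpha)$,
$y=y(\alpha)$ and $\lambda=a\alpha$. The form
\begin{equation}
\label{eq:form}
F_\alpha(U,V)=a(U-\alpha V)(U-\alpha'V)=\lambda\,(xU-V)(U+yV)
\end{equation}
is integral and irreducible over $\Q$, and $\sqrt D=\lambda(1+xy)$. Hence,
\begin{equation}
\label{eq:lambda}
1<\alpha\le\lambda<H.
\end{equation}

Call a pair $(\rho_1,\rho_2)$ of positive numbers \emph{admissible} if
$\rho_1\rho_2=H^{-3}$ and $\min\{\rho_1,\rho_2\}=2^iH^{-2}$ for some integer
$i\ge0$. There are $O(\log H)$ admissible pairs, and their entries lie in
$[H^{-2},H^{-1}]$.

Our first lemma isolates each point $(x(\alpha),y(\alpha))$ in a rectangle of
area $\gg H^{-3}$, whose shape is allowed to depend on $\alpha$. It is a
relative of Davenport's simplex lemma (see~\cite{KTV}). The search for a large
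rectangle free of nonzero lattice points is Mordell's converse problem to
Minkowski's theorem (see~\cite{Sze}).

\begin{lem}
\label{lem:isolate}
For every $\alpha\in\cR(H)$ there is an admissible pair $(\rho_1,\rho_2)$ such
that no $\beta\in\cR(H)$ other than $\alpha$ satisfies
\begin{equation}
\label{eq:close}
|x(\beta)-x(\alpha)|\le\rho_1/8,\qquad|y(\beta)-y(\alpha)|\le\rho_2/8.
\end{equation}
\end{lem}

\begin{proof}
We keep the notation of~\eqref{eq:form}, and identify a binary quadratic form
with the vector of its coefficients. Consider the linear map
$$
\Phi:\R^3\longrightarrow\R^2,\qquad\Phi(G)=\bigl(G(1,x),\,G(-y,1)\bigr).
$$
The vector product of its two rows is
$$
(1,x,x^2)\times(y^2,-y,1)=(1+xy)\,(x,\,xy-1,\,-y)=\frac{1+xy}{\lambda}\,F_\alpha.
$$
Thus the kernel of $\Phi$ is the rational line $\R F_\alpha$, and
$\Gamma=\Phi(\Z^3)$ is a lattice in $\R^2$. By the Cauchy--Binet formula,
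$$
\det\bigl(\Phi(G_1),\Phi(G_2)\bigr)=\frac{1+xy}{\lambda}\det(F_\alpha,G_1,G_2).
$$
In view of~\eqref{eq:lambda}, any two linearly independent vectors
${\bf v},{\bf z}\in\Gamma$ satisfy
\begin{equation}
\label{eq:det}
|\det({\bf v},{\bf z})|>1/H.
\end{equation}
Furthermore, if $G\in\Z^3$ is not proportional to $F_\alpha$, then
$$
\lambda^2\,G(1,x)\,G(-y,1)=a^2\,G(\alpha,1)\,G(\alpha',1)
$$
is the resultant of $F_\alpha$ and $G$, and is a nonzero integer. So the least
sup norm $\mu$ of a nonzero vector of $\Gamma$ satisfies
$\mu\ge1/\lambda>1/H$.

Choose ${\bf v}=(v_1,v_2)\in\Gamma$ of sup norm $\mu$. We assume that
$|v_1|=\mu$; otherwise, the two coordinates are to be interchanged in what
follows. Let $\nu$ be the largest number of the form $2^i/H$, with $i\ge0$,
which does not exceed $\min\{\mu,H^{-1/2}\}$. We claim that no nonzero
${\bf z}=(z_1,z_2)\in\Gamma$ satisfies
\begin{equation}
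\label{eq:box}
|z_1|<\nu,\qquad|z_2|<\frac1{4H\nu}.
\end{equation}
Suppose that there is one. Since $|z_1|<\mu$, we have $|z_2|\ge\mu$. If
$\mu\ge H^{-1/2}$, then $2\nu>H^{-1/2}$, whence $|z_2|<H^{-1/2}/2<\mu$, a
contradiction. If $\mu<H^{-1/2}$, then $\mu<2\nu$. The vector ${\bf v}$ is
primitive in $\Gamma$ and $|z_1|<|v_1|$, so ${\bf v}$ and ${\bf z}$ are
linearly independent. But
$$
|\det({\bf v},{\bf z})|\le\mu\,(|z_1|+|z_2|)\le2\mu|z_2|<\frac{\mu}{2H\nu}<\frac1H,
$$
contrary to~\eqref{eq:det}. This proves the claim.

The pair $\rho_1=\nu/H$, $\rho_2=1/(H^2\nu)$ is admissible. Let
$\beta\in\cR(H)$ be different from $\alpha$, and let
$\tilde x,\tilde y,\tilde\lambda$ be its parameters in~\eqref{eq:form}. The
form $F_\beta$ is not proportional to $F_\alpha$, so that
$$
\Phi(F_\beta)=\bigl(\tilde\lambda(1+x\tilde y)(\tilde x-x),\
\tilde\lambda(1+\tilde xy)(y-\tilde y)\bigr)
$$
is a nonzero vector of $\Gamma$. Both $\tilde\lambda(1+x\tilde y)$ and
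$\tilde\lambda(1+\tilde xy)$ are less than $2H$. If~\eqref{eq:close} held,
this vector would satisfy~\eqref{eq:box}, which is impossible.
\end{proof}

\begin{lem}
\label{lem:fractal}
Let $E_1,E_2\subset[0,1]$, and let $s,K_1,K_2>0$ be such that
$N(E_i,\rho)\le K_i\rho^{-s}$ for $i=1,2$ and $H^{-2}\le\rho\le H^{-1}$. Then
$$
\#\{\alpha\in\cR(H):\ x(\alpha)\in E_1,\ y(\alpha)\in E_2\}\ll
K_1K_2H^{3s}\log H.
$$
\end{lem}

\begin{proof}
Attach to each $\alpha$ one admissible pair given by Lemma~\ref{lem:isolate}.
For a fixed admissible pair $(\rho_1,\rho_2)$, the set $E_1\times E_2$ is
covered by at most
$$
64\,N(E_1,\rho_1)N(E_2,\rho_2)\le64\,K_1K_2H^{3s}
$$
rectangles with sides $\rho_1/8$ and $\rho_2/8$. Each of them contains
$(x(\alpha),y(\alpha))$ for at most one $\alpha$ attached to this pair. It
remains to sum over the $O(\log H)$ admissible pairs.
\end{proof}

We apply this to the numbers whose convergents grow quickly. For $n\ge1$, let
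$E(n)$ be the set of irrational $x\in(0,1)$ with $q_n(x)>H$. As usual, $\zeta$
is the Riemann zeta function.

\begin{lem}
\label{lem:cover}
For $1<u\le2$ and $H^{-2}\le\rho\le1$, we have
$N(E(n),\rho)\le5\,\zeta(u)^n\rho^{-u/2}$.
\end{lem}

\begin{proof}
Put $Q=\rho^{-1/2}$, so that $1\le Q\le H$. For $x\in E(n)$, let $j\ge0$ be
the largest index with $q_j(x)\le Q$. Then $j<n$ and, by~\eqref{eq:cont}, $x$
lies within $1/(q_jQ)$ of $p_j/q_j$. This interval depends only on the first
$j$ partial quotients $a_1,\dots,a_j$ of $x$. It can be covered by at most
$$
\frac{2Q}{q_j}+1\le3\left(\frac Q{q_j}\right)^u\le\frac{3Q^u}{(a_1\cdots a_j)^u}
$$
intervals of length $\rho$. Summing over $j$ and over $a_1,\dots,a_j$, we get
$$
N(E(n),\rho)\le3Q^u\sum_{j=0}^{n-1}\zeta(u)^j\le\frac{3Q^u\zeta(u)^n}{\zeta(2)-1}
\le5Q^u\zeta(u)^n.\qedhere
$$
\end{proof}

The next lemma is our main step. It shows that, for most discriminants, a long
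run of large partial quotients occurs nowhere in any cycle.

\begin{lem}
\label{lem:runs}
Let $X\ge4$, let $1<u\le2$, and let $k\ge1$ be an integer. The number of
discriminants $D\le X$ having a cycle in which the product of some $k$
consecutive terms is at least $4X^{3/2}$ is
$$
\ll k\,\zeta(u)^kX^{3u/4}\log X.
$$
\end{lem}

\begin{proof}
Put $H=\sqrt X$, and number such a cycle so that
$\alpha_1\cdots\alpha_k\ge4H^3$. Let $m\ge1$ be the least index with
$\alpha_1\cdots\alpha_m\ge2H$. By~\eqref{eq:lambda}, we have
$\alpha_1\cdots\alpha_m<2H^2$. Hence, $m<k$ and
$\alpha_{m+1}\cdots\alpha_k>2H$. It follows from~\eqref{eq:cont}
and~\eqref{eq:prod} that
$$
K(a_m,\dots,a_1)>H\qquad\text{and}\qquad K(a_{m+1},\dots,a_k)>H.
$$
By~\eqref{eq:galois}, this means that $x(\alpha_{m+1})\in E(k-m)$ and
$y(\alpha_{m+1})\in E(m)$. For a given $m$, Lemmas~\ref{lem:fractal}
and~\ref{lem:cover}, with $s=u/2$, leave $O(\zeta(u)^kH^{3u/2}\log H)$
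possibilities for $\alpha_{m+1}$. This number determines $D$, and there are
fewer than $k$ values of $m$.
\end{proof}

We now turn to the size of the unit. Let $\cS(X)$ be the set of $d\in[X,2X]$
for which there are integers $b$ and $h$ with
$$
1\le b\le X^{1/20},\qquad|b\sqrt d-h|\le X^{-2/5}.
$$
For each $b$ there are $O(b\sqrt X)$ possible values of $h$, and then
$|d-h^2/b^2|\ll X^{1/10}/b$ leaves $O(X^{1/10}/b)$ values of $d$. Therefore,
\begin{equation}
\label{eq:special}
\#\cS(X)\ll X^{13/20}.
\end{equation}

Summed over all intervals, the following lemma gives the bound of
Diao~\cite{Diao}. As in his work, the auxiliary equation is linear in the
solution of the Pell equation and has large degree in the remaining variable.
In place of the factorization of the Pell equation and the square sieve used
there, we locate the roots of one polynomial.

\begin{lem}
\label{lem:units}
Let $X$ be larger than a suitable absolute constant, and let $A\ge1$. Put
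$n=\lceil500A^2\rceil$ and $L=X^{1/(200n)}$, and assume that $L\ge3$. Then
every interval of length $L$ contains at most $6nA\log X$ integers
$d\in[X,2X]\setminus\cS(X)$ with $\varepsilon_{4d}\le X^A$.
\end{lem}

\begin{proof}
Put $\gamma=1/100$ and $m=\lceil4A\rceil$. Then
\begin{equation}
\label{eq:param}
Am\le\gamma n,\qquad m\le n\le\log X,\qquad e^{2n}\le L^{2n}=X^\gamma.
\end{equation}
Since $\varepsilon_{4d}>\sqrt X$, the units in question fall into at most
$2A\log X$ ranges $[Z,2Z)$ with $\sqrt X\le Z\le X^A$. Fix such a $Z$. Let
$d_0$ be the least integer of $[X,2X]$ in the given interval, and let $\cJ$ be
the set of integers $j\in[0,L]$ for which $d=d_0+j$ is a non-square in
$[X,2X]\setminus\cS(X)$ with $Z\le\varepsilon_{4d}<2Z$. It suffices to derive
a contradiction from the assumption $\#\cJ>3n$.

\medskip

\emph{Step 1: many auxiliary polynomials.} Let
$$
T(J)=\sqrt{d_0}\,\sum_{i=0}^m\binom{1/2}{i}\left(\frac J{d_0}\right)^i.
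$$
For complex $J$ with $|J|\le L$, and the principal branch of the square root,
\begin{equation}
\label{eq:taylor}
\bigl|\sqrt{d_0+J}-T(J)\bigr|\le\sqrt{d_0}\,(L/d_0)^{m+1}\le d_0^{-m/2}\le Z^{-2}.
\end{equation}
On the space of pairs $(p,q)$ of real polynomials with $\deg p<n+m$ and
$\deg q<n$, consider the norm
$$
|(p,q)|=\max\left\{\frac{\sqrt X}{Z}\,\|q\|,\ Z\,\|p-qT\|\right\}.
$$
Let $\cB$ be the closed ball of radius $\Lambda=X^{1/2-2\gamma}$ about the
origin. The map $(p,q)\mapsto(p-qT,q)$ preserves volume. By
Lemma~\ref{lem:mink} and~\eqref{eq:param}, the number of pairs in $\cB$ with
integer coefficients is at least
\begin{equation}
\label{eq:many}
\left(\frac{\Lambda Z}{\sqrt X}\right)^n\left(\frac\Lambda Z\right)^{n+m}
\ge\Lambda^{2n}X^{-n/2-Am}\ge X^{(1/2-5\gamma)n}.
\end{equation}

Let $(p,q)$ be one of them, let $j\in\cJ$, and write $d=d_0+j$ and
$\varepsilon_{4d}=v_j+w_j\sqrt d$. We have $0<w_j\le2Z/\sqrt X$ and
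$|v_j-w_j\sqrt d|\le1/Z$, so that $|v_j-w_jT(j)|\le2/Z$ by~\eqref{eq:taylor}.
Every polynomial $g$ of degree less than $2n$ satisfies
$|g(j)|\le L^{2n}\|g\|=X^\gamma\|g\|$. Therefore,
\begin{align*}
|w_jp(j)-v_jq(j)|&\le w_j\,|(p-qT)(j)|+|q(j)|\,|v_j-w_jT(j)|\\
&\le4X^{\gamma-1/2}\Lambda=4X^{-\gamma}<1.
\end{align*}
As the left hand side is an integer, we obtain
\begin{equation}
\label{eq:vanish}
w_jp(j)=v_jq(j)\qquad\text{for all }j\in\cJ.
\end{equation}

\emph{Step 2: removing a common factor.} If $(p,q)$ and $(\tilde p,\tilde q)$
are two integer pairs in $\cB$, then $p\tilde q-\tilde pq$ has degree less
than $3n$ and vanishes on $\cJ$, so it is zero. Also, by~\eqref{eq:vanish},
$q=0$ implies $p=0$. Since $\Z[J]$ is a unique factorization domain, there are
coprime $p_0,q_0\in\Z[J]$, with $q_0\ne0$, such that every integer pair in
$\cB$ equals $(gp_0,gq_0)$ for some $g\in\Z[J]$ of degree less than $n$.
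By~\eqref{eq:many}, one of these polynomials $g$ has
$\|g\|\ge X^{1/2-5\gamma}/3$. Applying~\eqref{eq:gelfond} to $gq_0$ and to
$g\cdot(p_0-q_0T)$, we find that
\begin{equation}
\label{eq:small}
|(p_0,q_0)|\le e^{2n}\Lambda/\|g\|\le3X^{4\gamma}.
\end{equation}
In particular, $(p_0,q_0)$ belongs to $\cB$ and satisfies~\eqref{eq:vanish}.

The polynomial $G(J)=p_0(J)^2-(d_0+J)q_0(J)^2$ is nonzero, because $d_0+J$ is
not a square in $\Q(J)$. On the circle $|J|=1$, inequalities~\eqref{eq:taylor}
and~\eqref{eq:small} give
$$
\bigl|p_0-q_0\sqrt{d_0+J}\bigr|\ll nX^{4\gamma}Z^{-1},\qquad
\bigl|p_0+q_0\sqrt{d_0+J}\bigr|\ll nX^{4\gamma}Z.
$$
Hence, $M(G)\le X^{9\gamma}$ by~\eqref{eq:gelfond} and~\eqref{eq:param}.

\medskip

\emph{Step 3: the roots.} Write
$$
P(U)=p_0(U^2-d_0)+Uq_0(U^2-d_0)=a\prod_{i=1}^t(U-z_i).
$$
This polynomial has integer coefficients, and $1\le t\le4n$. Since
$P(U)P(-U)=G(U^2-d_0)$, we have $G(J)=\pm a^2\prod_i(J+d_0-z_i^2)$. With
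$\mu_i=\max\{1,|z_i^2-d_0|\}$, it follows that
\begin{equation}
\label{eq:mahler}
a^2\mu_1\cdots\mu_t=M(G)\le X^{9\gamma}.
\end{equation}
Choose signs $\sigma_i=\pm1$ with $\operatorname{Re}(\sigma_iz_i)\ge0$, and put
$\sigma=\sigma_1+\dots+\sigma_t$. Fix $j\in\cJ$, and let $d=d_0+j$. Then
$|z_i+\sigma_i\sqrt d|\ge\sqrt d$, so that
\begin{equation}
\label{eq:roots}
|z_i-\sigma_i\sqrt d|\le\frac{|z_i^2-d|}{\sqrt d}\le\frac{2L\mu_i}{\sqrt d}\le1.
\end{equation}

Suppose first that $\sigma=0$. By~\eqref{eq:roots}, we have
$|\sqrt d-z_i|\le2L\mu_i/\sqrt d$ for half of the indices, and
$|\sqrt d-z_i|\le3\sqrt d$ for the other half. Since $6L\le L^3$, we get
$$
|P(\sqrt d)|\le(6L)^{t/2}\,|a|\,\mu_1\cdots\mu_t\le L^{6n}X^{9\gamma}=X^{12\gamma}.
$$
On the other hand, the coprime polynomials $p_0$ and $q_0$ have no common
root, and $\gcd(v_j,w_j)=1$. By~\eqref{eq:vanish}, the vector
$(p_0(j),q_0(j))$ is a nonzero integer multiple of $(v_j,w_j)$. Thus
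$|P(\sqrt d)|\ge\varepsilon_{4d}>\sqrt X$, a contradiction.

Suppose now that $\sigma\ne0$. By~\eqref{eq:mahler}, the integer $b=|a\sigma|$
satisfies $1\le b\le4nX^{9\gamma/2}\le X^{1/20}$. The number
$a(z_1+\dots+z_t)$ is an integer, and~\eqref{eq:mahler} and~\eqref{eq:roots}
give
$$
\bigl|a\sigma\sqrt d-a(z_1+\dots+z_t)\bigr|\le8nLX^{9\gamma-1/2}\le X^{-2/5}.
$$
Thus $d\in\cS(X)$, contrary to the definition of $\cJ$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:compare}.} Let $\alpha$ have
discriminant $D\le X$, let $(\alpha_i)$ be its cycle, and put
$\ell=\ell(\alpha)$. A continuant of length $n$ is at least $\phi^{n-1}$,
where $\phi=(1+\sqrt5)/2$. By~\eqref{eq:prod} and~\eqref{eq:unit}, we have
$\varepsilon_D^j>\phi^{j\ell-1}$ for all $j\ge1$. Hence,
$\ell\le R(D)/\log\phi<2.08\,R(D)$.

For the lower bound, fix $1<u\le2$ and $0<\kappa\le1$, and apply
Lemma~\ref{lem:runs} with $k=\lceil\kappa\log(4X^{3/2})\rceil$. The number of
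discriminants counted there is
$$
\ll_uX^{\tau}(\log X)^2,\qquad\text{where}\quad
\tau=\frac{3u}4+\frac{3\kappa}2\log\zeta(u).
$$
If $D$ is not one of them, then $\alpha_{i+1}\cdots\alpha_{i+k}<4X^{3/2}$ for
every $i$. Multiplying these inequalities for $i=1,\dots,\ell$ and
using~\eqref{eq:unit}, we get $\varepsilon_D^k<(4X^{3/2})^\ell$. Therefore,
$$
\ell>\frac{kR(D)}{\log(4X^{3/2})}\ge\kappa R(D).
$$
For $u=1.1$ and $\kappa=1/22$, we have $\zeta(u)<u/(u-1)=11$ and
$\log11<2.4$, so that $\tau<0.825+0.164<0.99$. This proves the first
assertion. For the second one, we choose first $u$ close to $1$, and then
$\kappa$ small, in such a way that $\tau<3/4+\delta$.\qed

\medskip

\noindent\emph{Proof of Theorem~\ref{thm:count}.} We may assume that $X$ is
large. Put $\delta=(\theta-3/4)/2$, and let $\kappa\le1$ be given by
Theorem~\ref{thm:compare}. Apply that theorem to the discriminants $4d\le8X$.
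With $O_\theta(X^{\theta-\delta})$ exceptions, the integers $d$ to be counted
satisfy $\varepsilon_{4d}\le X^{A/\kappa}$. By~\eqref{eq:special}, we may
discard the elements of $\cS(X)$ at the same cost.

Let $n$ and $L$ be as in Lemma~\ref{lem:units}, with $A/\kappa$ in place of
$A$, and put $c=\min\{\delta,10^{-6}\kappa^2\}$. Since $n\le501A^2/\kappa^2$,
we have $L\ge X^{c/A^2}$. If $L<3$, the asserted bound is trivial. Otherwise,
we cover $[X,X+X^\theta]$ by at most $2X^\theta/L$ intervals of length $L$ and
apply Lemma~\ref{lem:units} to each of them. The total count is
$$
\ll_\theta X^{\theta-\delta}+A^3X^\theta L^{-1}\log X\ll
A^3X^{\theta-c/A^2}\log X,
$$
as required.\qed

\medskip

\noindent\emph{Proof of Corollary~\ref{cor:main}.} Let $Y$ be large in terms
of $B$, and let $c=c(1)\le1$. We apply Theorem~\ref{thm:count} to $[Y,2Y]$
with
$$
A=\left(\frac{c\log Y}{(B+3)\log\log Y}\right)^{1/2}.
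$$
Then $A^3\log Y\le(\log Y)^3$ and $Y^{-c/A^2}=(\log Y)^{-B-3}$. Hence,
$r(d)>A\log Y$ for all but $O(Y(\log Y)^{-B})$ of the $d\in[Y,2Y]$, and this
implies~\eqref{eq:main} with $C=\frac12\sqrt{c/(B+3)}$. Summing over dyadic
intervals gives the first assertion. The second one follows, since there are
$\gg X/\log X$ primes up to $X$.\qed

\section{Comments and Remarks}

The proof of Corollary~\ref{cor:main} also gives~\eqref{eq:main} for almost
all $d$ in $[X,X+X^\theta]$, for any fixed $\theta\in(3/4,1]$, with a constant
$C$ depending on $\theta$.

The bound~\eqref{eq:main} is still very far from the expected size
$d^{1/2+o(1)}$. Theorem~\ref{thm:compare} shows that the remaining difficulty
lies entirely in the regulator: a lower bound for either $R(4d)$ or $r(d)$,
valid for almost all $d$, gives the same bound for the other, up to a constant
factor.

L\'evy's theorem on almost all real numbers suggests that $R(4d)/r(d)$ tends
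to $\pi^2/(12\log2)=1.186\ldots$ along a set of density one (see~\cite{Wil}).
We have only confined this ratio to the interval $(0.48,22)$. The constant
$22$ is not optimized, but Lemma~\ref{lem:fractal} cannot give the limit,
because it yields fewer than $X$ discriminants only when $s<2/3$.

Below this threshold, the lemma applies to other restrictions on the partial
quotients. For example, the set of numbers all of whose partial quotients are
$1$ or $2$ has Hausdorff dimension less than $0.533$ (see~\cite{Good}), and
its box dimension is the same. By~\eqref{eq:galois} and
Lemma~\ref{lem:fractal}, only $O(X^{4/5})$ discriminants $D\le X$ have a cycle
all of whose partial quotients are $1$ or $2$.

Finally, for small $\kappa$, the number of exceptions in
Theorem~\ref{thm:compare} is $\gg X^{1/2}$ and $\ll X^{3/4+\delta}$, and we do
not know its true size. Our bound is too large to say anything about the
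values of a polynomial of degree at least $2$, or of a power sum. In
particular, we do not know whether the L\'evy constants of the numbers
$\sqrt{2^{2n+1}+1}$ studied in~\cite{BL} are bounded.

\end{document}
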